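\documentclass[a4paper,10pt]{scrartcl}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,stmaryrd,enumitem}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\normb}[1]{\interleave #1 \interleave}
\newcommand{\osc}[1]{\Vert #1 \Vert_{osc}}
\newcommand{\tv}[1]{\Vert #1 \Vert_{TV}}
\DeclareMathOperator{\dep}{dep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\setenumerate[1]{label=\alph*)}

\title{A transference principle without coupling for random walks driven by particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Redig and V\"ollering showed that mixing of a dynamic random environment passes to the environment seen from a walker, provided the mixing is realized by a Markovian coupling. We remove the coupling for finite-range walks driven by finite-range particle systems with finitely many states per site. No reversibility, monotonicity, positivity of rates, ellipticity or weak interaction is assumed. In every dimension, exponential ergodicity of the environment implies exponential ergodicity of the environment process. A mixing rate $t^{-\beta}$ with $\beta>d$ already gives unique ergodicity, stretched exponential local convergence and a central limit theorem. We exhibit an environment covered by these results for which every Markovian coupling fails, and we show that the coupling cannot be removed for general compact spin spaces.
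\end{abstract}
{\bf Keywords:} environment process, random walk, interacting particle system, mutual information, Markovian coupling.

\noindent{\bf AMS classification:} 82C41 (Primary), 60K35, 60F17 (Secondary)

\section{Introduction}
A random walk in a dynamic random environment is usually studied through the environment process, that is, the environment in the frame of the walker. If this process forgets its initial state fast enough, then limit theorems for the walk follow by martingale arguments. One would therefore like to deduce mixing of the environment process from mixing of the environment.

For weak interaction this can be done perturbatively, see for instance \cite{DKL}. Redig and V\"ollering \cite{RV11,RV13} proved a non-perturbative transference principle. They assume a Markovian coupling of the environment whose single-site discrepancy is integrable against $t^d\,dt$, and conclude that the environment process mixes at an integrable rate. A second, stronger coupling condition gives control of Lipschitz constants. In discrete time, Bethuelsen and V\"ollering \cite{BV16} obtained unique ergodicity for elliptic walks with the weight $t^{d-1}$, for couplings that have a finite speed of propagation. Other general results assume mixing of whole space-time cones \cite{CZ,AHR,BV23}, or use the ordering of trajectories in dimension one \cite{BHT}.

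Coupling and cone conditions ask for more than ergodicity of the environment, because they compare two evolutions at all large times simultaneously. Ergodicity only compares their laws at one time, and this is the kind of information that entropy methods provide, see for instance \cite{MST,MT}.

In this paper we prove that information at one time is enough. Both parts of the main theorem of \cite{RV11}, and the transfer of exponential mixing, hold when the coupling conditions are replaced by the corresponding bounds on the semigroup. The second part needs only contraction at a single time, and its conclusion becomes exponential. Unique ergodicity and the central limit theorem need only the rate $t^{-\beta}$ with $\beta>d$.

We work with finite spin spaces and finite-range rates, whereas \cite{RV11} allows compact spin spaces and infinite range. Some restriction on the environment is unavoidable: without a coupling, the theorem is false in the generality of \cite{RV11}. Within our class the new hypothesis is strictly weaker. We construct an exponentially mixing nearest-neighbour system in which no Markovian coupling makes the discrepancy tend to zero. A cellular automaton with no successful \emph{basic} coupling was found earlier by B\'erard \cite{Be}.

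The proof rests on a counting argument. A mixing environment retains little information per site about its past. Since the noise in disjoint boxes is independent, the noise in one box is then almost independent of the \emph{entire} later configuration. So is the displacement of the walker produced by that noise. Localizing an entropy bound by packing independent boxes is an idea used in \cite{MST} to prove ergodicity of noisy cellular automata. We combine it with the device of making the walker wait, familiar from \cite{CZ,AHR}.

Section \ref{s:model} describes the model. Section \ref{s:EP} states and proves the transference results, and Section \ref{s:CLT} derives the limit theorems. The Appendix contains the examples.

\section{The model}\label{s:model}
\subsection{Environment}
Let $E$ be a finite set and $\Omega=E^{\bZ^d}$. We write $|x|$ for the maximum norm, $B_n=\{x\in\bZ^d:|x|\le n\}$ and $\tau_x\eta=\eta(x+\cdot)$. Fix an integer range $r_0\ge1$.

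The sites carry independent Poisson processes of a common finite rate, with independent uniform marks. We call these the \emph{noise}. At a point of the process at $x$, the configuration in $x+B_{r_0}$ is replaced by a function of that configuration and of the mark. The rule is the same at all sites. Every translation invariant finite-range particle system on $\Omega$ arises in this way. The resulting process $(\eta_t)$ is the environment, and its semigroup is $S_t$.

\subsection{Lipschitz functions}
Test functions are always continuous. Let $\delta_f(x)$ be the largest change of $f$ caused by changing site $x$, and put
\[ \normb f=\sum_x\delta_f(x),\qquad \osc f=\sup f-\inf f. \]
For $R\ge0$, let $\normb f_R$ be the infimum of $\sum_xw(x)$ over all $w\geq0$ such that
\[ |f(\eta)-f(\xi)|\le\sum_xw(x)\,\ind\{\eta|_{x+B_R}\ne\xi|_{x+B_R}\}\quad\text{for all }\eta,\xi. \]
Then $\normb f_0=\normb f$. Also $\osc f\le\normb f_R$, with equality if $f$ depends only on $B_R$. Total variation is normalized so that $|\nu(f)-\nu'(f)|\le\tv{\nu-\nu'}\osc f$.

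\subsection{The random walker and the environment process}
The walker $X_t$ starts at $0$ and jumps from $x$ to $x+z$ at rate $\alpha(\tau_x\eta_t,z)\geq0$. We assume only that $\alpha(\eta,z)$ is a function of $\eta|_{B_{r_0}}$ and vanishes for $|z|>r_0$.

Fix $\lambda>\sup_\eta\sum_z\alpha(\eta,z)$. We construct the walker from a marked Poisson process of rate $\lambda$, the \emph{clock}, which is independent of the noise. At each ring the walker jumps by $z$ with probability $\alpha(\cdot,z)/\lambda$. The number of rings up to time $t$ is $\Pi_t$.

The environment process $\eta^{EP}_t=\tau_{X_t}\eta_t$ is a Feller process, with semigroup $P_t$. Markov operators act on measures from the right. Constants $C,c>0$ may change from line to line. They depend only on the environment and the walker unless otherwise indicated.

\section{Ergodicity of the environment process}\label{s:EP}
\subsection{Assumptions on the environment}
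Our hypotheses concern the two quantities
\[ \varphi(t)=\sup_{\normb f\le1}\osc{S_tf},\qquad \chi(t)=\sup_{\normb f\le1}\normb{S_tf}. \]
We define $\varphi^{EP}$ and $\chi^{EP}$ in the same way with $P_t$. The functions $\varphi,\varphi^{EP}$ are non-increasing and at most $1$, and $\varphi\le\chi$. Each hypothesis below implies $\varphi(t)\to0$. The environment then has a unique invariant measure $\mu$, which is translation invariant.

For comparison, Assumptions 1a and 1b of \cite{RV11} ask for a strong Markovian coupling $\widehat\bP$, used there in translation invariant form, with
\begin{align}
&\int_0^\infty t^d\sup_{\eta,\xi}\widehat\bP_{\eta,\xi}\big(\eta^1_t(0)\ne\eta^2_t(0)\big)\,dt<\infty,\tag{1a}\\
&\int_0^\infty t^d\sum_x\ \sup_{\eta=\xi\text{ off }0}\widehat\bP_{\eta,\xi}\big(\eta^1_t(x)\ne\eta^2_t(x)\big)\,dt<\infty,\tag{1b}
\end{align}
respectively. The integrands dominate $t^d\varphi(t)$ and $t^d\chi(t)$.

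\begin{remark}
Exponential decay of $\varphi$ is equivalent to the usual form of exponential ergodicity: for any two initial states and all $M\geq1$, the laws of $\eta_t|_{B_M}$ are within $CM^Ce^{-ct}$ in total variation. One direction is immediate. For the other, replace each $\eta_t(x)$ by its local approximation from Lemma \ref{l:speed} below, with $n=\lceil Vt\rceil$. Boxes of radius $M$ separated by corridors of width $2n+1$ become independent and can be coupled separately. After a uniform shift of this periodic arrangement, each site disagrees with probability at most $C(n/M+M^de^{-n}+M^Ce^{-ct})$. Take $M=\lceil e^{\kappa t}\rceil$ with $\kappa$ small.
\end{remark}

\subsection{Statement of the main theorem}
\begin{theorem}\label{t:main}
For every environment and every walker as in Section \ref{s:model}, the following hold.
\begin{enumerate}
\item If $\int_0^\infty t^d\varphi(t)\,dt<\infty$, then $\int_0^\infty\varphi^{EP}(t)\,dt<\infty$.
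\item If $\varphi$ decays exponentially, then $\osc{P_tf}\le Ce^{-ct}\normb f$ for all $f$ and $t$.
\item If $\chi(T)<1$ for one $T>0$, then $\normb{P_tf}\le Ce^{-ct}\normb f$ for all $f$ and $t$.
\end{enumerate}
\end{theorem}
Parts a) and c) imply the conclusions of parts a) and b) of \cite[Theorem 3.1]{RV11}, and their hypotheses follow from (1a) and (1b). The choice $\alpha=0$ shows that the hypotheses of b) and c) are necessary if the conclusions are to hold for all walkers.

\subsection{Unique ergodicity and speed of convergence}
\begin{theorem}\label{t:poly}
Suppose that $\varphi(t)=O(t^{-\beta})$ for some $\beta>d$. Then the environment process has a unique invariant probability measure $\mu^{EP}$, and $\varphi^{EP}(t)=O(t^{d-\beta})$. Moreover, for all $t$ and all $f$ depending only on $B_t$,
\[ \sup_\eta|P_tf(\eta)-\mu^{EP}(f)|\le C\exp\big(-ct^{1-d/\beta}\big)\osc f. \]
\end{theorem}
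Some rate is needed: Section \ref{s:ex3} gives an example with $d=1$, $\varphi(t)=O(t^{-1/2})$ and two invariant measures. We do not claim that the exponents in Theorem \ref{t:poly} are optimal.

\subsection{Separating the walker from the environment}
Throughout the proofs $\varphi(t)\to0$. We use the Markov operator
\[ Q_rf(\eta)=\bE_\eta f(\tau_{X_r}\eta), \]
which shifts $\eta$ by the displacement of a walker run in an independent evolution started from $\eta$. In $P_sQ_rS_u$, the walker follows the true environment up to time $s$ and an independent continuation afterwards. The plan is to move this branching time backwards, one scale at a time. Once $u$ is large, the mixing of $S_u$ applies directly.

We begin with the standard finite speed of propagation.

\begin{lemma}\label{l:speed}
There is an integer $V\ge1$ with the following property. Let $t\ge1$, $n\ge Vt$ and $x\in\bZ^d$. Outside an event of probability at most $e^{-n}$, defined by the noise and the clock alone, the following hold for all initial states and all $s,s'\le t$.
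\begin{enumerate}
\item $\eta_s(x)$ equals a fixed function of the initial values and the noise in $x+B_n$.
\item $|X_s|\le r_0\Pi_t\le n$, and $X_s$ equals a fixed function of the clock and of the initial values and the noise in $B_n$.
\item $\eta_{s'}(X_s+x)$ equals a fixed function of the clock and of the initial values and the noise in $B_n\cup(x+B_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=\lfloor n/(8r_0)\rfloor$. Consider time-ordered chains of $k$ noise points in $[0,t]$ whose consecutive sites are within distance $2r_0$ and whose last site is within $r_0$ of $y$. Their expected number is at most $(Ct)^k/k!$. If there is none, the trajectory at $y$ can be computed from the data in $y+B_{n/2}$. Also $\bP(\Pi_t\ge k)\le(\lambda t)^k/k!$. A union bound over $y\in B_{n/2}\cup(x+B_{n/2})$ gives $Cn^d(Ct/k)^k$, which is at most $e^{-n}$ if $V$ is large.
\end{proof}

\begin{lemma}\label{l:lip}
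Let $t\ge1$, $s\le t$, and let $g$ be $S_sf$, $P_sf$ or $Q_sf$. Then
\[ \sum_z\max_{|y|\le2Vt}\delta_g(z-y)\le C(R+t)^d\normb f_R. \]
\end{lemma}
\begin{proof}
Use the same noise and clock for two initial states that differ only at $z$. Apply Lemma \ref{l:speed}c) to the sites of $x+B_R$ with $n=\min(|z|,|z-x|)-R-1$, whenever $n\ge Vt$. For weights $w$ as in the definition of $\normb f_R$, this gives
\[ \delta_g(z)\le\sum_xw(x)\big(k(z)+k(z-x)\big),\qquad k(z)=\min\big(1,e^{C(R+t)-|z|}\big). \]
Take the maximum over shifts and sum over $z$.
\end{proof}

We write $H$ for entropy and $I$ for mutual information. Let $\dep(A,B)$ be the total variation distance between the law of $(A,B)$ and the product of its marginals. Pinsker's inequality gives $\dep(A,B)\le I(A;B)^{1/2}$. If $A,B$ are $E$-valued and $\bP(A\ne B)\le p\leq1$, Fano's inequality gives $H(A\mid B)\le p\log(e|E|/p)$. Accordingly, put
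\[ h(t)=\varphi(t)\log\big(e|E|/\varphi(t)\big). \]
This function is non-increasing and dominates $\varphi$.

\begin{lemma}\label{l:replace}
Let $\eta_0$ have any law and fix $t$. The pair $(\eta_0,\eta_t)$ can be extended to a triple $(\eta_0,\eta_t,\xi)$ in which $\xi$ has law $\mu$, is independent of $\eta_0$, and satisfies
\[ \bP(\xi(x)\ne\eta_t(x))\le\varphi(t)\quad\text{for all }x. \]
If the law of $\eta_0$ is translation invariant, the law of the triple can be chosen so too. Furthermore, for all finite $\Lambda$,
\begin{equation}\label{e:cap}
I(\eta_0;\eta_t|_\Lambda)\le|\Lambda|\,h(t).
\end{equation}
\end{lemma}
\begin{proof}
First let $\eta_0=\eta$ be deterministic, and let $w$ be a probability vector on $\Lambda$. A function that is $1$-Lipschitz for the $w$-weighted Hamming distance has $\normb f\le1$, so $|S_tf(\eta)-\mu(f)|\le\varphi(t)$. By Kantorovich duality some coupling has $\sum_xw(x)\bP(\xi(x)\ne\eta_t(x))\le\varphi(t)$. By the minimax theorem one coupling works for all $w$. Let $\Lambda\uparrow\bZ^d$ and take a weak limit point.

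Mixtures cover finitely supported initial laws. Weak limits and the Feller property then cover all initial laws. In the translation invariant case, average the law of the triple over shifts in $B_n$ and take a limit point.

Finally, $I(\eta_0;\eta_t|_\Lambda)\le I(\eta_0;\xi|_\Lambda)+\sum_{x\in\Lambda}H(\eta_t(x)\mid\xi(x))$, and the first term vanishes.
\end{proof}

If $N^1,\dots,N^k$ are conditionally independent given $\zeta$, the chain rule shows that
\begin{equation}\label{e:super}
\sum_iI(N^i;Y\mid\zeta)\le I(N^1,\dots,N^k;Y\mid\zeta).
\end{equation}
This turns a bound per site into a bound for a whole configuration.

\begin{lemma}\label{l:pack}
Let $\zeta,Y$ be random configurations, and let $N=(N_x)_{x\in\bZ^d}$ be i.i.d.\ and independent of $\zeta$. Suppose that the joint law is translation invariant and that $I(\zeta,N;Y|_\Lambda)\le\varepsilon|\Lambda|$ for all finite $\Lambda$. Then
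\[ I(N|_{B_n};Y\mid\zeta)\le\varepsilon|B_n|. \]
\end{lemma}
\begin{proof}
Tile a cube with $k^d$ translates of $B_n$, and let $\Lambda$ be its $M$-neighbourhood. By translation invariance and \eqref{e:super},
\[ k^dI(N|_{B_n};Y|_{B_M}\mid\zeta)\le I(N;Y|_\Lambda\mid\zeta)\le\varepsilon|\Lambda|. \]
Divide by $k^d$, let $k\to\infty$, and then let $M\to\infty$.
\end{proof}

Let $1\le u\le v$. Let $N$ be the noise in $B_{2Vv}\times[0,v-u]$, and define $b_{u,v}(\eta)=\dep(N,\eta_v)$ for the environment started from $\eta$.

\begin{lemma}\label{l:step}
We have $\mu(b_{u,v})\le C(v^dh(u))^{1/2}$. For $0\le r\le u$ and every probability measure $\nu$,
\[ \tv{\nu P_{2v-u}Q_rS_u-\nu P_vQ_{v-u+r}S_v}\le\nu S_v(b_{u,v})+2e^{-v}. \]
\end{lemma}
\begin{proof}
Apply Lemma \ref{l:pack} to $\zeta=\eta_0\sim\mu$, the noise in $[0,v-u]$, and $Y=\eta_v$. Its hypothesis holds with $\varepsilon=h(u)$, by \eqref{e:cap} and the Markov property at time $v-u$. Pinsker's and Jensen's inequalities give the first claim.

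For the second, start from $\nu$. Let $Z$ be the position of the walker at time $2v-u+r$ when the noise after time $2v-u$ is replaced by an independent copy. Define $Z'$ likewise, replacing the noise after time $v$. Let $\eta_{2v}$ be computed with the original noise. The two measures in the statement are the laws of $\tau_Z\eta_{2v}$ and $\tau_{Z'}\eta_{2v}$.

Now let $N$ denote the noise in $B_{2Vv}\times[v,2v-u]$, and $N'$ its independent copy. By Lemma \ref{l:speed}, $Z=F(N)$ and $Z'=F(N')$, each outside an event of probability at most $e^{-v}$. Here $F$ also depends on the history up to time $v$, the clock, and the auxiliary noise after $2v-u$. Given these data, the laws of $(N,\eta_{2v})$ and $(N',\eta_{2v})$ are at distance $b_{u,v}(\eta_v)$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:main}a) and Theorem \ref{t:poly}}
The function $b_{u,v}$ depends on the whole configuration and is small only on average under $\mu$. We therefore need a starting law whose evolution is close to $\mu$ in total variation on all of $\Omega$. Two sparse modifications of the environment produce one. The first makes the environment translation invariant, and the second erases the influence of the initial state.

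\begin{lemma}\label{l:start}
For each $\eta\in\Omega$ and $T\ge1$ there is a probability measure $\nu$ such that, for all $s,r,R\ge0$, all $u\ge T$ and all $f$,
\begin{align}
|P_{2T+s}f(\eta)-\nu(P_sf)|&\le C\big((R+s+T)^d\varphi(T)+e^{-T}\big)\normb f_R,\label{e:start1}\\
\tv{\nu P_sQ_rS_u-\mu}&\le C\big((T+s+r)^dh(T)\big)^{1/2}+Ce^{-T}.\label{e:start2}
\end{align}
\end{lemma}
\begin{proof}
Run the environment and the walker from $\eta$ up to time $T$. Replace $\eta_T$ by a configuration $\zeta\sim\mu$, sampled given $\eta_T$ from the coupling of Lemma \ref{l:replace}. Leave the walker where it is and continue with fresh noise up to time $2T$. Call the resulting environment $\zeta'$. Replace it by $\xi$, sampled given $(\zeta,\zeta')$ from a translation invariant triple of Lemma \ref{l:replace}. Both samplings use new independent randomness. Let $\nu$ be the law of $\tau_{X_{2T}}\xi$.

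At each replacement the walker lies in $B_{2VT}$ with probability at least $1-e^{-T}$. A replacement therefore changes the expectation of a function $g$ of the environment process by at most
\[ e^{-T}\osc g+\varphi(T)\sum_z\max_{|y|\le2VT}\delta_g(z-y). \]
Use this with $g=P_{T+s}f$ and $g=P_sf$. Lemma \ref{l:lip} gives \eqref{e:start1}.

For \eqref{e:start2}, continue from $\xi$ with fresh noise, and let $Y$ be the environment at time $2T+s+u$. Let $Z$ be the position of the walker at time $2T+s+r$ when the noise after $2T+s$ is replaced by an independent copy. Then $\tau_ZY$ has law $\nu P_sQ_rS_u$. Since $Y$ has the translation invariant law $\mu$, it suffices to bound $\dep(Z,Y)$.

Let $N$ be the noise in $[T,2T+s]$, and put $t=T+s+r$. The law of $(\zeta,N,Y)$ is translation invariant. By \eqref{e:cap} and the Markov property at time $2T+s$, Lemma \ref{l:pack} applies with $\varepsilon=h(T)$. Moreover $Y$ is independent of $\zeta$, because $\xi$ is, and $X_T$ is conditionally independent of $(N,Y)$ given $\zeta$. Hence
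\begin{equation}\label{e:top}
I(X_T,\zeta,N|_{B_{2Vt}};Y)\le Ct^dh(T).
\end{equation}

Outside an event of probability $C(t^d\varphi(T)+e^{-T})$ we have $|X_T|\le Vt$, $|X_{2T}|\le2Vt$ and $\xi=\zeta'$ on $B_{3Vt}$. Apply Lemma \ref{l:speed} with $n=Vt$ at the times $2T$ and $T$, centred at the walker. This excludes a further event of probability at most $2e^{-T}$. The first application shows that $Z$ is unchanged if the second replacement is omitted. The second then shows that $Z$ is a function of $X_T$, $\zeta$, $N|_{B_{2Vt}}$, the clock after $T$, and the auxiliary noise. The last two are independent of all variables in \eqref{e:top}. Thus
\[ \dep(Z,Y)\le C(t^dh(T))^{1/2}+C(t^d\varphi(T)+e^{-T}). \]
As $\varphi\le h$ and $\dep\le1$, this proves \eqref{e:start2}.
\end{proof}

\begin{proposition}\label{p:doeblin}
Suppose that $\varphi(t)=O(t^{-\beta})$ with $\beta>d$. There are $p\in(0,1)$ and $K',L,C<\infty$ such that, for $T\ge L$, $s,R\ge0$ and all $f$,
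\[ \osc{P_{s+K'T}f}\le(1-p)\osc{P_sf}+C\big((R+s+T)^d\varphi(T)+e^{-T}\big)\normb f_R. \]
\end{proposition}
\begin{proof}
Fix $0<\kappa<(\beta-d)/2$, so that $h(u)\le Cu^{-d-2\kappa}$ for $u\ge1$. Fix $K\ge2$ with $K^\kappa\ge4$. Constants may depend on $K$, but not on the number $L\ge1$, which is chosen below.

Put $u_j=K^jL$, and let $J$ be the first index with $u_J\ge T$. Put $s_j=2\sum_{j<i\le J}u_i$. Then $u_J\le KT$ and $s_0\le4KT$. With $\nu$ from Lemma \ref{l:start}, define
\[ \Psi_j=\sup\big\{\tv{\nu P_sQ_rS_{u_j}-\mu}:\ s_j\le s\le s_0,\ 0\le r\le u_j\big\}. \]
By \eqref{e:start2}, $\Psi_J\le Cu_J^{-\kappa}$.

Let $j<J$, $u=u_j$ and $v=u_{j+1}$. Take $s,r$ as in the definition of $\Psi_j$, and put $s'=s-2v+u$. Both $s'$ and $s'+v$ lie in $[s_{j+1},s_0]$. Lemma \ref{l:step}, applied to $\nu P_{s'}$, gives
\begin{align*}
\tv{\nu P_sQ_rS_u-\mu}
&\le\tv{\nu P_{s'+v}Q_{v-u+r}S_v-\mu}+\nu P_{s'}S_v(b_{u,v})+2e^{-v}\\
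&\le2\Psi_{j+1}+\mu(b_{u,v})+2e^{-v}.
\end{align*}
In the last step we used $0\le b_{u,v}\le1$ and the case $r=0$ of $\Psi_{j+1}$. Hence $\Psi_j\le2\Psi_{j+1}+Cu_j^{-\kappa}$, and
\[ \Psi_0\le C\sum_{j\ge0}2^ju_j^{-\kappa}\le2CL^{-\kappa}. \]
Choose $L$ so that this is at most $1/4$.

The clock is silent during $[0,L]$ with probability $q=e^{-\lambda L}$. Therefore
\begin{equation}\label{e:pause}
P_L=qS_L+(1-q)P',
\end{equation}
where $P'$ is the Markov operator obtained by conditioning on $\Pi_L\ge1$. Let $\nu,\nu'$ belong to two initial states. Since $\tv{\nu P_{s_0}S_L-\nu'P_{s_0}S_L}\le1/2$ and $s_0+L\le(4K+1)T$, we get
\[ \tv{\nu P_{(4K+1)T}-\nu'P_{(4K+1)T}}\le1-q/2. \]
Test this against $P_sf$ and use \eqref{e:start1}. The claim follows with $p=q/2$ and $K'=4K+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}a) and Theorem \ref{t:poly}]
Since $\varphi$ is monotone, the hypothesis of Theorem \ref{t:main}a) gives $\varphi(t)=O(t^{-d-1})$. So Proposition \ref{p:doeblin} applies in both cases. Fix $\vartheta\in(0,1)$, and take $R=0$, $s=\vartheta t$ and $T=ct$ with $c=(1-\vartheta)/K'$. For $t\ge L/c$ we obtain
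\[ \varphi^{EP}(t)\le(1-p)\varphi^{EP}(\vartheta t)+C\big(t^d\varphi(ct)+e^{-ct}\big). \]
Under the hypothesis of Theorem \ref{t:main}a), integration gives
\[ \int_0^{t_1}\varphi^{EP}\le\frac{1-p}{\vartheta}\int_0^{t_1}\varphi^{EP}+C_\vartheta\quad\text{for all }t_1. \]
Choosing $\vartheta>1-p$ proves that part. If instead we choose $\vartheta$ with $(1-p)\vartheta^{d-\beta}<1$, the recursion bounds $\sup_{t\le t_1}t^{\beta-d}\varphi^{EP}(t)$ uniformly in $t_1$. An invariant measure exists by compactness, and it is unique because $\varphi^{EP}(t)\to0$.

Finally, let $t$ be large and let $f$ depend on $B_t$, with $\osc f\le1$. Put $R=(V+1)t$. By Lemma \ref{l:speed}, for $s\le t$ the function $P_sf$ is uniformly within $|B_t|e^{-t}$ of a function $f_s$ depending only on $B_R$. Let $T=C't^{d/\beta}$ with $C'$ large. Since $\normb{f_s}_R=\osc{f_s}$, Proposition \ref{p:doeblin} gives $\osc{P_{K'T}f_s}\le(1-p/2)\osc{f_s}$. Hence
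\[ \osc{P_{s+K'T}f}\le(1-p/2)\osc{P_sf}+4|B_t|e^{-t},\qquad s\le t. \]
Iterating $\lfloor t/(K'T)\rfloor$ times gives the stretched exponential bound.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}b) and c)}
The function $\chi$ is submultiplicative, and it is locally bounded by Lemma \ref{l:lip}. Under the hypothesis of c) it therefore decays exponentially. So $\varphi$ decays exponentially in both cases.

To reach an exponential rate we need the error in Lemma \ref{l:step} to be small for \emph{every} initial state. We obtain this by revealing the noise outside a large box, which bounds $b_{u,v}$ by a local function.

\begin{lemma}\label{l:uniform}
For every large integer $u$ there is a finite box $\Delta$ with the following property. Let $v=2u$ and $0\le r\le u$, and let $Z,Z'$ be as in the proof of Lemma \ref{l:step}. Let $W$ be the noise in $\Delta^c\times[0,4u]$. For every initial state, the laws of $(Z,\eta_{4u},W)$ and $(Z',\eta_{4u},W)$ are within $Ce^{-cu}$ in total variation.
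\end{lemma}
\begin{proof}
Put $n=2Vv$ and $M=\lceil e^{\kappa u}\rceil$, where $\kappa>0$ is small. Run the environment from $\eta$ during $[0,v]$. Let $\tilde\eta(x)$ be the approximation of $\eta_v(x)$ from Lemma \ref{l:speed}a), with radius $n$. Let $Y=\tilde\eta|_{B_M}$, and let $W'$ be the noise in $B_{M-n}^c\times[0,v]$.

Choose at least $c(M/n)^d$ disjoint boxes $x_i+B_n\subset B_{M-n}$, and let $N^i$ be their noise during $[0,u]$. The function
\[ \iota_i(\eta)=I(N^i;Y\mid W')=I(N^i;Y,W') \]
depends only on $\eta|_{B_{M+n}}$. The variables $N^i$ and $\tilde\eta|_{B_{M-2n}}$ are jointly independent of $W'$, and the rest of $Y$ has entropy at most $CnM^{d-1}$. By \eqref{e:super}, and then by Fano's inequality and \eqref{e:cap},
\begin{align*}
\sum_i\iota_i(\eta)&\le I\big((N^i)_i;\tilde\eta|_{B_{M-2n}}\big)+CnM^{d-1}\\
&\le CM^d\big(h(u)+ne^{-n}+n/M\big).
\end{align*}
So we can fix an index $i$ with $\mu(\iota_i)\le Ce^{-cu}$.

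Outside an event of probability $CM^de^{-n}$, the whole of $\eta_v$ is a function of $(Y,W')$. Indeed, it agrees with $Y$ on $B_M$, and for $|x|>M$ we apply Lemma \ref{l:speed}a) with radius $|x|-M+n-1$. Consequently
\[ b^*(\eta):=\dep\big(N^i,(\eta_v,W')\big)\le\min\big(1,\iota_i(\eta)^{1/2}\big)+CM^de^{-n}. \]
The first term on the right has $\normb{\cdot}$-norm at most $|B_{M+n}|$. For $\kappa$ small enough it follows that
\[ \sup_\eta S_vb^*(\eta)\le\mu(\iota_i)^{1/2}+CM^d\big(\varphi(v)+e^{-n}\big)\le Ce^{-cu}. \]

Translate by $-x_i$ and put $\Delta=B_{M-n}-x_i$. Now repeat the last paragraph of the proof of Lemma \ref{l:step}, with $(\eta_{2v},W)$ in place of $\eta_{2v}$. The part of $W$ before time $v$ is included in the conditioning there, and the translate of $b^*$ takes the place of $b_{u,v}$.
\end{proof}

Let $L$ be a large integer. Put $u_j=2^jL$ and
\[ D_j=P_{3u_j}Q_{u_j-L}S_{u_j}-P_{2u_j}Q_{2u_j-L}S_{2u_j}. \]
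With $u=u_j$ and $r=u-L$ we have $D_jg(\eta)=\bE_\eta[g(\tau_Z\eta_{4u})-g(\tau_{Z'}\eta_{4u})]$. Lemmas \ref{l:uniform} and \ref{l:lip} give
\begin{equation}\label{e:D}
\osc{D_jg}\le Ce^{-cu_j}\osc g,\qquad\normb{D_jg}\le Cu_j^{3d}\normb g,
\end{equation}
with constants independent of $L$.

For $t\ge4L$, let $J$ be the first index with $4u_J>t$. For $j\leq J$ put $A_j=P_{t-u_j}Q_{u_j-L}S_{u_j}$. Then $A_0=P_{t-L}S_L$ and $A_j-A_{j+1}=P_{t-4u_j}D_j$. With \eqref{e:pause} we obtain the identity
\begin{equation}\label{e:renewal}
P_t=(1-q)P_{t-L}P'+q\sum_{j<J}P_{t-4u_j}D_j+qA_J.
\end{equation}

In each of b) and c) we shall find a locally bounded function $F\ge0$ with
\begin{equation}\label{e:F}
F(t)\le\Big(1-\frac{3q}4\Big)F(t-L)+q\sum_{j<J}C_1e^{-c_1u_j}F(t-4u_j)+C_2e^{-c_2t},\qquad t\ge4L.
\end{equation}
The constants $C_1,c_1$ will not depend on $L$, so we may take $L$ with $\sum_{j\ge0}C_1e^{-c_1u_j}\le1/4$. Then $F$ decays exponentially. Indeed, the coefficients in \eqref{e:F} sum to at most $1-q/2$. For small $\gamma\in(0,c_2)$ their sum stays bounded away from $1$ when each is multiplied by $e^{\gamma\ell}$, where $\ell$ is its time lag. This bounds $\sup_{t\le t_1}e^{\gamma t}F(t)$ uniformly in $t_1$.

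\begin{proof}[Proof of Theorem \ref{t:main}b)]
For $a\in(0,1/2]$ put
\[ [g]=\osc g^{1-a}\normb g^a,\qquad F(t)=\sup_{0<\normb g<\infty}\frac{\osc{P_tg}}{[g]}\le1. \]
By \eqref{e:D}, $[D_jg]\le C_1e^{-c_1u_j}[g]$, uniformly in $a$ and $L$. Fix $L$ as above.

The operator $P'$ does not increase $\osc\cdot$. By \eqref{e:pause} and Lemma \ref{l:lip} it is bounded for $\normb\cdot$, say by $C_L$. Thus $[P'g]\le C_L^a[g]$, and we fix $a$ so small that $(1-q)C_L^a\le1-3q/4$. Finally,
\[ \osc{A_Jg}\le\osc{S_{u_J}g}\le\min\big(\osc g,\varphi(t/4)\normb g\big)\le\varphi(t/4)^a[g]. \]
So \eqref{e:renewal} implies \eqref{e:F}. Since $[g]\le\normb g$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}c)]
We prove an inequality of Doeblin--Fortet (Lasota--Yorke) type in an equivalent norm. Put
\[ \rho_x(\eta,\xi)=\sum_ye^{-|y-x|}\ind\{\eta(y)\ne\xi(y)\}. \]
Then $\rho_{x+y}\le e^{|y|}\rho_x$. Run two environments with the same noise. A discrepancy is created only within distance $2r_0$ of an existing one, and at a bounded rate. Gronwall's inequality gives
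\begin{equation}\label{e:gronwall}
\bE\rho_x(\eta_t,\xi_t)\le e^{Ct}\rho_x(\eta,\xi).
\end{equation}

For $a\in(0,1/2]$, let $\|g\|_*$ be the infimum of $\sum_xw(x)$ over $w\ge0$ with $|g(\eta)-g(\xi)|\le\sum_xw(x)\rho_x(\eta,\xi)^a$ for all $\eta,\xi$. Then $\|g\|_*\le\normb g\le C_a\|g\|_*$. For an operator $A$ bounded in both $\normb\cdot$ and $\osc\cdot$, let $\mathfrak e(A)$ be the infimum of all $\theta\geq0$ for which there is $C<\infty$ with
\[ \|Ag\|_*\le\theta\|g\|_*+C\osc g\quad\text{for all }g. \]
The quantity $\mathfrak e$ is subadditive and submultiplicative. In a bound for $|Ag(\eta)-Ag(\xi)|$, a term $C\osc g\,\rho_0(\eta,\xi)^a$ does not contribute to $\mathfrak e(A)$, however large $C$ is. We call such terms negligible.

Let the walkers in the two environments use the same clock. By Lemma \ref{l:speed}, they separate before a fixed time $t$ with probability at most $C_t\min(1,\rho_0(\eta,\xi))\le C_t\rho_0(\eta,\xi)^a$. The same holds for $Z$ and $Z'$. Up to negligible terms, we may therefore use the positions computed from $\eta$ in both environments. By \eqref{e:gronwall}, Jensen's inequality and the independence of clock and noise,
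\begin{equation}\label{e:eP}
\mathfrak e(P')\le e^{CaL}\,\bE\big[e^{ar_0\Pi_L}\mid\Pi_L\ge1\big].
\end{equation}
For fixed $L$ the right side tends to $1$ as $a\to0$.

Next consider $D_j$, and write $u=u_j$. Up to negligible terms,
\[ D_jg(\eta)-D_jg(\xi)=\bE[G(Z)-G(Z')],\qquad G(y)=g(\tau_y\eta_{4u})-g(\tau_y\xi_{4u}). \]
Let $R$ be large, depending on $u$. If $\eta$ and $\xi$ differ in $B_R$, then $\rho_0(\eta,\xi)\ge e^{-R}$ and the whole difference is negligible. Suppose that they agree on $B_R$. By Lemma \ref{l:speed}, outside an event of probability at most $e^{-u}$, the configuration $\xi_{4u}$ is a function of $(\eta_{4u},W)$. Indeed, it agrees with $\eta_{4u}$ on $B_{R/2}$, and at any other site $x$ it is determined by $\xi$ and the noise in $x+B_{|x|/2}\subset\Delta^c$.

By Lemma \ref{l:uniform}, the laws of $(Z,\eta_{4u},\xi_{4u})$ and $(Z',\eta_{4u},\xi_{4u})$ are thus within $Ce^{-cu}$. A maximal coupling and the Cauchy--Schwarz inequality give
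\begin{align*}
|\bE[G(Z)-G(Z')]|&\le Ce^{-cu/2}\big(\|G(Z)\|_{L^2}+\|G(Z')\|_{L^2}\big)\\
&\le Ce^{-cu/2}e^{Cau}\sum_xw(x)\rho_x(\eta,\xi)^a.
\end{align*}
The second line uses $|Z|,|Z'|\le r_0\Pi_{4u}$, \eqref{e:gronwall} and $2a\le1$. Hence $\mathfrak e(D_j)\le C_1e^{-c_1u_j}$, uniformly in $L$ and in all sufficiently small $a$.

Fix $L$ as above. By \eqref{e:eP}, fix $a$ so small that also $(1-q)\mathfrak e(P')\le1-3q/4$. Lemma \ref{l:lip} gives $\mathfrak e(A_J)\le C_at^{2d}\chi(u_J)\le C_2e^{-c_2t}$. So $F(t)=\mathfrak e(P_t)$ satisfies \eqref{e:F}. In particular, for some $T$,
\[ \|P_Tg\|_*\le\tfrac12\|g\|_*+C\osc g\quad\text{for all }g. \]
Take $g=P_{kT}f$. By part b), the last term is at most $Ce^{-ckT}\normb f$. Induction on $k$ gives exponential decay of $\|P_{kT}f\|_*$, and Lemma \ref{l:lip} covers the intermediate times.
\end{proof}

\section{Law of Large Numbers and Central Limit Theorem}\label{s:CLT}
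The central limit theorem in \cite{RV11} uses (1b). In our setting the hypothesis of Theorem \ref{t:poly} suffices.

\begin{theorem}
Suppose that $\varphi(t)=O(t^{-\beta})$ with $\beta>d$. Put $m(\eta)=\sum_zz\,\alpha(\eta,z)$ and $\mathbf v=\mu^{EP}(m)$. For every initial state, $X_t/t\to\mathbf v$ almost surely, and $\big(T^{-1/2}(X_{tT}-\mathbf vtT)\big)_{0\le t\le1}$ converges in law to a Brownian motion. Its covariance, which may be degenerate, does not depend on the initial state.
\end{theorem}
\begin{proof}
As $m$ is local, Theorem \ref{t:poly} shows that $G=\int_0^\infty(P_tm-\mathbf v)\,dt$ converges uniformly. So $G$ is continuous, and
\[ M_t=X_t-\mathbf vt+G(\eta^{EP}_t)-G(\eta_0) \]
is a martingale. Its oscillation on $[k,k+1]$ is at most $C(1+\Pi_{k+1}-\Pi_k)$. This gives $M_t/t\to0$ almost surely, as well as the Lindeberg condition.

The conditional covariance of $M_{k+1}-M_k$ is $\Gamma(\eta^{EP}_k)$, where $\Gamma$ is continuous by Lemma \ref{l:speed}. Since $P_t\Gamma\to\mu^{EP}(\Gamma)$ uniformly, $n^{-1}\sum_{k<n}\Gamma(\eta^{EP}_k)$ converges to $\mu^{EP}(\Gamma)$ in $L^2$. The martingale invariance principle applies to $M$, and $X_t-\mathbf vt-M_t$ is bounded.
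\end{proof}

\section{Appendix: Three examples}
All examples have $d=1$.

\subsection{Exponential mixing with no successful Markovian coupling}
Let $m\geq5$ be prime and $E=\bF_m^2$. If $\eta(x)=(a_0,a_1)$ and $\eta(x+1)=(a_2,a_3)$, put
\[ \Gamma_x(\eta)=\{(i,\,a_0+a_1i+a_2i^2+a_3i^3):i\in\bF_m\}. \]
At rate one, each site $x$ receives a uniformly chosen value from $\Gamma_x(\eta)$.

\begin{proposition}
This environment has $\varphi(t)\le2me^{-t/2}$. If $m$ is large and $\eta,\xi$ differ at every site, then every Markovian coupling satisfies
\[ \widehat\bP_{\eta,\xi}\big(\eta^1_t(0)\ne\eta^2_t(0)\big)\ge1/4\quad\text{for all }t. \]
\end{proposition}
Thus Theorem \ref{t:main}a) and b) apply, while (1a) fails.

\begin{proof}
For fixed $(a_2,a_3)$, the update kernel $U$ on $E$ is doubly stochastic, and
\[ UU^*(a,a')=m^{-1}\ind\{a=a'\}+m^{-2}\big(1-\ind\{a_1=a_1'\}\big). \]
The matrix $\ind\{a_1=a_1'\}$ is positive semidefinite. So $U$ has $L^2$-norm at most $m^{-1/2}$ on functions of mean zero. Condition on all noise to the right of $x$ and on the update times at $x$. After $k$ updates the law at $x$ is within $m^{1-k/2}$ of uniform. The average of this bound over a Poisson$(t)$ number $k$ is at most $me^{-t/2}$. For local $f$, replace the values at time $t$ by independent uniform ones, one at a time from left to right. This changes the expectation by at most $me^{-t/2}\normb f$. Approximation by local functions gives the bound on $\varphi$.

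Under a Markovian coupling, each copy has its prescribed jump intensities in the joint filtration. Call a jump of one copy at $x$ \emph{lucky} if, just before it, the copies differ at $x$ or $x+1$, and the new value either lies in $\Gamma_x$ of the other copy or equals the value of the other copy at $x$. Distinct polynomials of degree at most three agree in at most three points. So lucky jumps of a given copy at a given site have intensity at most $4/m$. If the copies differ at $x$ or $x+1$, a jump at $x$ that is not lucky leaves them different at $x$, even if the other copy jumps simultaneously.

Fix $T$. Call $(x,k)$ \emph{bad} if, during $(kT,(k+1)T]$, copy 1 does not jump at $x$, or one of the copies has a lucky jump at $x$ or $x+1$. If $(x,k)$ is not bad, a discrepancy at $x$ or $x+1$ at time $kT$ implies one at $x$ at time $(k+1)T$.

There are five ways to be bad, each involving one copy only. A single copy has no simultaneous jumps, and it jumps at each site with intensity at least $1/2$. Comparison with independent Poisson processes shows that $n$ given points are all bad in one given way with probability at most $\varepsilon^n$, where $\varepsilon=\max(e^{-T/2},4T/m)$. Hence they are all bad with probability at most $(5\varepsilon^{1/5})^n$.

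Choose $T$ and then $m$ large. The contour argument for oriented percolation \cite[Section 10]{Du} uses only a bound of this form. It shows that, for each $k\geq1$, with probability at least $1/2$ there are points $(x_j,j)$, $0\le j<k$, none of them bad, with $x_{k-1}=0$ and $x_{j-1}\in\{x_j,x_j+1\}$. The copies then differ at the origin at time $kT$. The probability of a lucky jump there during the next period is at most $8T/m\le1/4$.
\end{proof}

\subsection{Failure for general compact spin spaces}
For a compact metric spin space, $\delta_f(x)$ denotes the Lipschitz constant in the coordinate $x$, as in \cite{RV11}. Take $E=\{0,1\}\times[0,1]$ with the maximum metric, and let the sites evolve independently. At a site in state $(\sigma,y)$, let $\dot y=-y$, and resample $\sigma$ by a fair coin at rate $1+a(y)$, where
\[ a(y)=\frac1{\log(e+\log(1/y))},\qquad a(0)=0. \]
This is a Feller process. For any two initial states, the single-site laws at time $t$ are within Wasserstein distance $2e^{-t}$. Hence $\varphi(t)\le2e^{-t}$.

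Let the walker jump one step to the right at a rate equal to the spin $\sigma$ at its position. Start with independent fair spins and with $y\equiv y_0$, and put $r(t)=1+a(y_0e^{-t})$. Each newly visited site has a fair spin. The probability $w(t)$ that the walker sees spin $1$ therefore solves $w'=r(\frac12-w)-\frac w2$ with $w(0)=\frac12$. Equivalently,
\[ (w-\tfrac13)'=\frac{r-1}6-(r+\tfrac12)(w-\tfrac13). \]
For $y_0=0$, the difference $w(t)-\frac13$ decays exponentially. For $y_0=1$ it is at least $c/\log t$ for large $t$. So $\varphi^{EP}(t)\ge c/\log t$, and the conclusion of \cite[Theorem 3.1a]{RV11} fails although $\varphi$ decays exponentially.

\subsection{Ergodicity alone does not transfer}\label{s:ex3}
Let particles on $\bZ$ jump one step to the left at rate one and coalesce when they meet. The starting sites that lead to the origin at time $t$ form an interval. Backwards in time, its length is a symmetric random walk started at $1$ and absorbed at $0$. So each site is occupied with probability $O(t^{-1/2})$, uniformly in the initial state, and $\varphi(t)=O(t^{-1/2})$.

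Let the walker jump left at rate two when its site is empty, and stay otherwise. The empty configuration is invariant for the environment process. If there is a single particle, at distance $k\ge0$ to the left of the walker, then $k$ increases at rate one and, when positive, decreases at rate two. This chain is positive recurrent and yields a second invariant measure.

\end{document}
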